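\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cH}{\mathcal{H}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\nrd}{nrd}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ord}{ord}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title{Hecke correspondences and automorphisms of Shimura curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

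\begin{document}

\begin{abstract}
We prove that every automorphism of a Shimura curve $X_0^D(N)$ of genus at least $2$, with $D>1$ and $N$ squarefree, is Atkin--Lehner. Mercuri--Padurariu--Saia--Stirpe obtained this by machine computation for all but $12$ of $10609$ curves with $DN\le 10000$. Our proof uses no computer and has no exceptions. We prove the same statement for every Atkin--Lehner quotient of genus greater than $(p+1)^3/(2p)$, where $p$ is any prime not dividing $DN$, and hence for all quotients at all but finitely many levels. We do not recover their results on non-trivial quotients whose genus is below this bound.
\end{abstract}

\maketitle

\section{Introduction}\label{section: introduction}

In \cite{MPSS}, Mercuri--Padurariu--Saia--Stirpe count points over finite fields on the Shimura curves $X_0^D(N)$ and on their quotients by subgroups of the Atkin--Lehner group $W_0(D,N)$, and they apply these counts to automorphism groups. Here and below, $D>1$ is the discriminant of an indefinite quaternion algebra over $\Q$ and $N$ is a squarefree positive integer coprime to $D$. Let $\mathcal S$ be the set of the $10609$ pairs $(D,N)$ with $DN\le 10000$ for which $X_0^D(N)^*=X_0^D(N)/W_0(D,N)$ has genus greater than $2$. Their main theorem on automorphisms \cite[Theorem 1.3]{MPSS}, with its hypotheses as in \cite[Corollary 5.4]{MPSS}, has two parts:
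\begin{itemize}
\item[(A)] $\Aut(X_0^D(N))=W_0(D,N)$ for all pairs in $\mathcal S$ outside a list of $12$;
\item[(B)] $\Aut(X_0^D(N)/W)=W_0(D,N)/W$ for every $W\le W_0(D,N)$, for all pairs in $\mathcal S$ outside a list of $1321$.
\end{itemize}
Their proof treats the curves one at a time. It derives point counts over many finite fields from a database of newforms, and then applies criteria of Gonz\'alez \cite{Gon17} and Kontogeorgis--Rotger \cite{KR08}.

In this paper, we replace that computation with one intersection number and an application of genus theory. The result is the following.

\begin{theorem}\label{theorem: main}
Let $D>1$ be an indefinite quaternion discriminant over $\Q$, and let $N$ be squarefree and coprime to $D$.
\begin{enumerate}
\item If $X_0^D(N)$ has genus at least $2$, then $\Aut(X_0^D(N))=W_0(D,N)$.
\item Let $W\le W_0(D,N)$, suppose that $Y=X_0^D(N)/W$ has genus $g\ge2$, and let $p\nmid DN$ be a prime. If
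\begin{equation}\label{eq: criterion}
\#Y(\F_{p^2})<2p(g-1),
\end{equation}
then
\[ \Aut(Y)=W_0(D,N)/W\cong(\Z/2\Z)^{\omega(DN)-\ord_2(|W|)}, \]
where $\omega$ counts distinct prime factors. Inequality \eqref{eq: criterion} always holds when $g>(p+1)^3/(2p)$.
\item The conclusion of Part~(2) holds whenever $g>300$. For all but finitely many pairs $(D,N)$, it holds for every $W$.
\end{enumerate}
\end{theorem}

Part~(1) contains (A). It removes the $12$ exceptions, the bound on $DN$, and the condition on $X_0^D(N)^*$. It also proves \cite[Conjecture 1.1]{KR08} for this family of curves.

\begin{remark}\label{remark: scope}
We recover only part of (B). For a pair in $\mathcal S$, the least prime $p\nmid DN$ is at most $13$, and Part~(2) applies with no computation in the following range.
\[
\begin{array}{|c||c|c|c|c|c|c|}\hline
p & 2&3&5&7&11&13\\ \hline
g\text{ at least} & 7&11&22&37&79&106\\ \hline
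\end{array}
\]
Every quotient covers $X_0^D(N)^*$. So the conclusion of (B) follows once the genus of $X_0^D(N)^*$ is in this range, whether or not the pair is among the $1321$. For smaller genus one can still test \eqref{eq: criterion}, but we have not done so, and we do not claim that the test succeeds for every pair covered by (B). Thus neither of (B) and Part~(2) contains the other. The results of \cite{MPSS} on gonalities and record curves are not considered here.
\end{remark}

Hecke operators were used to study automorphisms of modular curves by Kenku--Momose \cite{KM88} and Baker--Hasegawa \cite{BH03}. The work closest to Part~(2) is that of Dose--Lido--Mercuri \cite{DLM22,DLM26}, and we follow their plan: an automorphism which commutes with a Hecke correspondence preserves the elliptic points, and so lifts to the upper half-plane. They obtain the commutation from a lower bound on the gonality. We obtain it by observing that \eqref{eq: criterion} makes the correspondence a negative curve on $Y\times Y$. The study of this correspondence as a lift of the graph of Frobenius and its transpose goes back to Ihara \cite{Iha82}, as does the point count bound that we use \cite{Iha81}.

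Part~(2) with $p=2$ gives Part~(1) for odd $DN$, apart from five curves of genus $3$. For even $DN$, we let automorphisms act on the fixed points of an Atkin--Lehner involution, as Rotger \cite{Rot02} and Kontogeorgis--Rotger \cite[Theorem 1.6]{KR08} do. The bound in \cite{KR08} involves the $2$-part of a class number. Taking the Galois action into account replaces this with the $2$-torsion of the class group, which makes the bound sharp. Earlier cases of Part~(1) in \cite{KR08} include $6\mid DN$, and $N=1$ with $D\le1500$ apart from five discriminants.

Section~\ref{section: shimura} collects the standard facts that we need. Parts~(2) and (3) of Theorem~\ref{theorem: main} are proved in Section~\ref{section: counts}, and Part~(1) in Section~\ref{section: automorphisms}.

\section{Shimura curves}\label{section: shimura}

Write $X=X_0^D(N)$, $W_0=W_0(D,N)$ and $r=\omega(DN)$. Let $\cO$ be an Eichler order of level $N$ in the quaternion algebra $B$ of discriminant $D$. The elements of $B$ of positive reduced norm act on the upper half-plane $\cH$ through $\mathrm{PSL}_2(\R)$. Let $\Gamma\le\mathrm{PSL}_2(\R)$ be the image of the group $\cO^1$ of units of norm $1$, so that $X(\C)=\Gamma\backslash\cH$.

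For a fundamental discriminant $-k<0$, put
\[ e_k=\prod_{\ell\mid D}\left(1-\left(\frac{-k}{\ell}\right)\right)\prod_{\ell\mid N}\left(1+\left(\frac{-k}{\ell}\right)\right), \]
where $\ell$ always denotes a prime. With $\phi(D)=\prod_{\ell\mid D}(\ell-1)$ and $\psi(N)=\prod_{\ell\mid N}(\ell+1)$, we have \cite[Theorem 39.4.20]{Voi21}
\begin{equation}\label{eq: genus}
g(X)=1+\frac{\phi(D)\psi(N)}{12}-\frac{e_4}{4}-\frac{e_3}{3}.
\end{equation}

As in \cite{MPSS}, automorphisms and endomorphisms are taken over the base field. In genus at least $2$ nothing is lost: the Jacobians of our curves are semistable, so all of their geometric endomorphisms are defined over $\Q$ \cite{Rib75}.

\subsection{Atkin--Lehner involutions and their fixed points}

Let $\Gamma^*\le\mathrm{PSL}_2(\R)$ be the image of the group of elements of $B$ of positive norm which normalize $\cO$. Then
\[ W_0=\Gamma^*/\Gamma=\{w_m: m\mid DN\}\cong(\Z/2\Z)^r, \]
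where $w_m$ is represented by an element of norm $m$. For $W\le W_0$, let $\Gamma_W$ be its preimage in $\Gamma^*$, so that $(X/W)(\C)=\Gamma_W\backslash\cH$. We include a proof of the following well-known fact.

\begin{lemma}\label{lemma: normalizer}
The normalizer of $\Gamma_W$ in $\mathrm{PSL}_2(\R)$ is $\Gamma^*$.
\end{lemma}
\begin{proof}
As $W_0$ is abelian, $\Gamma^*$ normalizes $\Gamma_W$. Conversely, let $\gamma$ normalize $\Gamma_W$. It then normalizes the subgroup generated by the squares in $\Gamma_W$, which is a subgroup of finite index in $\Gamma$. The preimage of this subgroup in $\cO^1$ spans $B$ over $\Q$. So $\gamma$ normalizes $B$, and by Skolem--Noether it comes from $B^\times$. Since $\Gamma$ is the kernel of $\nrd\colon\Gamma_W\to\Q^\times/\Q^{\times2}$, the element $\gamma$ normalizes $\cO^1$. By strong approximation, it normalizes each $\cO_\ell^1$.

If $\ell\nmid D$, then $\cO_\ell$ is the intersection of the one or two maximal orders which are fixed by $\cO_\ell^1$ in the Bruhat--Tits tree. If $\ell\mid D$, then $\cO_\ell$ is the only maximal order. Hence $\gamma$ normalizes every $\cO_\ell$, and $\gamma\in\Gamma^*$.
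\end{proof}

The next statement combines Ogg's description of fixed points with Shimura's theory of complex multiplication (CM).

\begin{proposition}[{\cite[p.~283]{Ogg83}, \cite{Shi67}; see also \cite[\S5]{GR06}}]\label{prop: CM}
Let $m>2$ divide $DN$, and let $K=\Q(\sqrt{-m})$ have discriminant $-k$ and class number $h(-k)$. Each fixed point of $w_m$ on $X$ has CM by the maximal order of $K$ or by $\Z[\sqrt{-m}]$, and exactly $h(-k)e_k$ of them have CM by the maximal order. If a point $P$ has CM by an order $R\subset K$, then $K(P)$ is the ring class field of $R$.
\end{proposition}

\subsection{Hecke correspondences and reduction}

Let $Y=X/W$, with quotient map $\pi\colon X\to Y$, and let $p\nmid DN$ be a prime. Choose $\alpha\in\cO$ of norm $p$ and set $\Delta=\Gamma_W\alpha\Gamma_W\subset\mathrm{PSL}_2(\R)$. We have
\[ \Delta=\Delta^{-1}=\bigsqcup_{i=0}^{p}\Gamma_W\alpha_i \]
for suitable $\alpha_i\in\cO$ of norm $p$. In the Bruhat--Tits tree at $p$, the group $\Gamma_W$ fixes the vertex $\cO_p$, and the $\alpha_i^{-1}$ carry this vertex to its $p+1$ neighbors.

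The \emph{Hecke correspondence} $T_p=T_{p,Y}$ sends $[z]\in Y(\C)$ to $\sum_i[\alpha_iz]$. As a divisor on $Y\times Y$, it is the pushforward of $(\Gamma_W\cap\alpha^{-1}\Gamma_W\alpha)\backslash\cH$ under $z\mapsto([z],[\alpha z])$. It is therefore a positive multiple of a geometrically irreducible curve. If $\delta_1$ and $\delta_2=\delta_1w_p$ denote the degeneracy maps $X_0^D(Np)\to X$, then
\begin{equation}\label{eq: pushforward}
T_{p,X}=(\delta_1,\delta_2)_*X_0^D(Np),\qquad (\pi\times\pi)_*T_{p,X}=|W|\cdot T_{p,Y}.
\end{equation}

We use the quaternionic version of the Deligne--Rapoport model. Below, $F$ denotes the $p$-power Frobenius morphism.

\begin{theorem}[{\cite[\S4]{Buz97}, \cite[Appendix]{Hel07}}]\label{theorem: reduction}
Let $p\nmid DN$. The curve $X$ has a smooth projective model over $\Z_p$ on which $W_0$ acts. The curve $X_0^D(Np)$ has a semistable model over $\Z_p$ whose special fiber consists of two copies of $X_{\F_p}$, which meet transversally and are exchanged by $w_p$. The pair $(\delta_1,\delta_2)$ extends to these models, and restricts to $(\mathrm{id},F)$ on one copy and to $(F,\mathrm{id})$ on the other.
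\end{theorem}

The quotient by $W$ of the smooth model of $X$ is a smooth model of $Y$ \cite[Notes on Chapters 8 and 10]{KM85}, and the quotient map is finite and flat of degree $|W|$. Specialization of cycles commutes with proper pushforward \cite[\S20.3]{Ful98}. So Theorem~\ref{theorem: reduction} and \eqref{eq: pushforward} give the Eichler--Shimura relation on $Y$:
\begin{equation}\label{eq: ES}
T_p\ \text{ specializes to }\ \Phi+\Phi^t,
\end{equation}
where $\Phi\subset Y_{\F_p}\times Y_{\F_p}$ is the graph of $F$ and $\Phi^t$ is its transpose.

\subsection{Ribet's isogeny}

The following description of the Jacobian comes from Ribet's isogeny and the theory of newforms. It is used only in Section~\ref{section: automorphisms}.

\begin{theorem}[{\cite{Rib80,BD96,AL70,Rib75}}]\label{theorem: Ribet}
Let $f$ run over the Galois orbits of weight $2$ newforms on $\Gamma_0(Dn)$ for $n\mid N$. Let $A_f$ be the associated abelian variety, let $K_f$ be the totally real field of coefficients, and put $m_f=2^{\omega(N/n)}$. Then
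\[ \Jac(X)\sim\prod_fA_f^{m_f},\qquad \End(\Jac(X))\otimes\Q=\prod_fM_{m_f}(K_f), \]
and the following hold.
\begin{enumerate}
\item In the factor indexed by $f$, the operator $T_p$ is the scalar $a_p(f)$ for $p\nmid DN$, and $w_\ell$ is a scalar $\pm1$ for $\ell\mid Dn$. The group generated by the $w_\ell$ with $\ell\mid N/n$ acts by its regular representation.
\item For $\ell\mid N$, pullback by the two degeneracy maps is an isogeny from $\Jac(X_0^D(N/\ell))^2$ onto the sum of the factors with $\ell\nmid n$.
\end{enumerate}
\end{theorem}

\section{Hecke correspondences and point counts}\label{section: counts}

Throughout this section, $Y=X/W$ has genus $g$, and $p\nmid DN$ is a prime. We first show that $T_p$ determines the uniformization of $Y$.

\begin{lemma}\label{lemma: lifting}
If $u\in\Aut(Y)$ satisfies $(u\times u)_*T_p=T_p$, then $u\in W_0/W$.
\end{lemma}
\begin{proof}
For $x=[z]\in Y(\C)$, let $e(x)$ be the order of the stabilizer of $z$ in $\Gamma_W$. For $y=[z']$, let $\mu(x,y)$ be the multiplicity of $y$ in $T_p(x)$. Exactly $\mu(x,y)e(y)$ elements of $\Delta$ send $z$ to $z'$. Since $\Delta=\Delta^{-1}$, we get
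\[ \mu(x,y)\,e(y)=\mu(y,x)\,e(x). \]
By hypothesis $\mu(ux,uy)=\mu(x,y)$ for all $x$ and $y$. Hence $e(ux)/e(x)=e(uy)/e(y)$ whenever $y$ occurs in $T_p(x)$. The finite set
\[ S=\{x\in Y(\C): e(ux)\ne e(x)\} \]
is therefore stable under $T_p$.

Suppose that $S$ is not empty. Its preimage in $\cH$ is infinite, closed and discrete, and it is stable under the group $\Lambda$ generated by $\Gamma_W$ and $\Delta$. Take $z$ in this preimage. The stabilizer $\Lambda_z$ is a group of rotations preserving such a set, so it is finite. The set $\Gamma_W\backslash\Lambda/\Lambda_z$ injects into $S$, so $\Gamma_W$ has finite index in $\Lambda$. This is impossible, because $\Gamma_W$ fixes a vertex of the Bruhat--Tits tree at $p$, while $\Lambda$ is transitive on the vertices.

Thus $u$ preserves $e$. As $\cH$ is the universal cover of the orbifold $(Y(\C),e)$, the map $u$ lifts to an element of $\mathrm{PSL}_2(\R)$ which normalizes $\Gamma_W$. Lemma~\ref{lemma: normalizer} finishes the proof.
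\end{proof}

\begin{proposition}\label{prop: criterion}
If $g\ge2$ and $\#Y(\F_{p^2})<2p(g-1)$, then $\Aut(Y)=W_0/W$.
\end{proposition}
\begin{proof}
Let $u\in\Aut(Y)$ and put $T'=(u\times u)_*T_p$. Since $g\ge2$, the smooth model of $Y$ over $\Z_p$ is its minimal regular model, so $u$ extends to it. The reduction of $u$ is defined over $\F_p$ and hence commutes with $F$. By \eqref{eq: ES}, both $T_p$ and $T'$ specialize to $\Phi+\Phi^t$.

The normal bundle of $\Phi$ is the pullback by $F$ of the tangent bundle of $Y_{\F_p}$, so $\Phi$ and $\Phi^t$ have self-intersection $p(2-2g)$. They meet at the points $(x,Fx)$ with $F^2x=x$, and they do so transversally because $dF=0$. Specialization preserves intersection numbers \cite[\S20.3]{Ful98}, so
\[ T_p\cdot T'=(\Phi+\Phi^t)\cdot(\Phi+\Phi^t)=2\,\#Y(\F_{p^2})-4p(g-1)<0. \]
Now $T_p$ and $T'$ are the same positive multiple of two irreducible curves. Distinct irreducible curves have non-negative intersection number, so $T'=T_p$, and Lemma~\ref{lemma: lifting} applies.
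\end{proof}

In large genus, the hypothesis of Proposition~\ref{prop: criterion} holds for every curve. This is an instance of Ihara's bound \cite{Iha81}, and we repeat his argument.

\begin{lemma}\label{lemma: Ihara}
Let $C$ be a smooth, projective, geometrically connected curve over $\F_{p^2}$ of genus $g>(p+1)^3/(2p)$. Then $\#C(\F_{p^2})<2p(g-1)$.
\end{lemma}
\begin{proof}
By Weil's theorem, there are real numbers $x_1,\dots,x_g$ such that
\[ \#C(\F_{p^2})=p^2+1-\sum_jx_j,\qquad \#C(\F_{p^4})=p^4+1+2p^2g-\sum_jx_j^2. \]
If the first count is at least $2p(g-1)$, then so is the second. In that case $-\sum_jx_j\ge2pg-(p+1)^2>0$, and Cauchy--Schwarz gives
\[ \left(2pg-(p+1)^2\right)^2\le g\left(p^4+1+2p^2g-2p(g-1)\right). \]
But the left side minus the right side equals $(p+1)(g-1)\left(2pg-(p+1)^3\right)$, which is positive.
\end{proof}

\begin{proof}[Proof of Parts~(2) and (3) of Theorem~\ref{theorem: main}]
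Part~(2) is Proposition~\ref{prop: criterion} together with Lemma~\ref{lemma: Ihara}.

For Part~(3), we count supersingular points, following Ogg \cite{Ogg74}; compare \cite[\S2]{AH26}. Let $p$ be the least prime not dividing $DN$, and suppose that some quotient $Y$ has genus $g\le(p+1)^3/(2p)$. By Part~(2), it suffices to show that $g\le300$ and that $DN$ is bounded.

The special fiber of $X_0^D(Np)$ in Theorem~\ref{theorem: reduction} has $g(X_0^D(Np))-2g(X)+1$ nodes. By \eqref{eq: genus}, this number is at least $(p-1)\phi(D)\psi(N)/12$. A node joins points $x$ and $y$ with $x=Fy$ and $y=Fx$, so the nodes give distinct points of $X(\F_{p^2})$. Mapping these to $Y$ and using the Weil bound $\#Y(\F_{p^2})\le p^2+1+2pg$, we find
\[ \prod_{\ell<p}\frac{\ell-1}{2}\ \le\ \prod_{\ell\mid DN}\frac{\ell-1}{2}\ \le\ \frac{\phi(D)\psi(N)}{2^r}\ \le\ \frac{12\left(p^2+1+(p+1)^3\right)}{p-1}. \]
For $p=29$, the first term is $71280$ and the last is less than $12000$. Each later step to the next prime multiplies the first term by at least $14$ and, by Bertrand's postulate, the last by less than $8$. Hence $p\le23$. It follows that $g\le 24^3/46<301$ and that the second term is bounded, which bounds $DN$.
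\end{proof}

\section{Automorphisms of Shimura curves}\label{section: automorphisms}

In this section, $X=X_0^D(N)$ has genus $g\ge2$ and $G=\Aut(X)$. The group $G$ is finite, contains $W_0$, and acts faithfully on $\Jac(X)$. To prove Part~(1) of Theorem~\ref{theorem: main}, we must show that $|G|\le2^r$.

\subsection{Automorphisms are involutions}

The next lemma is a case of \cite[Proposition 1.5]{KR08}. The proof given there takes the endomorphism algebra of $\Jac(X)$ to be a product of fields, which holds only when there are no oldforms. We therefore give a direct argument.

\begin{lemma}\label{lemma: involutions}
Every $u\in G$ satisfies $u^2=1$. In particular, $G$ is abelian.
\end{lemma}
\begin{proof}
It is enough to show that $u$ commutes with $w_\ell$ for each $\ell\mid N$. Indeed, the image of $u$ in $M_{m_f}(K_f)$ then lies in the commutant of the regular representation of an elementary abelian $2$-group. This commutant is $K_f^{m_f}$, and the only roots of unity in $K_f$ are $\pm1$.

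Fix $\ell\mid N$, and put $J'=\Jac(X_0^D(N/\ell))$ and $E=\End(J')\otimes\Q$. By Theorem~\ref{theorem: Ribet}, the involution $w_\ell$ is a scalar on each factor outside the image of $J'\times J'$, so we may assume that $J'\neq0$. On that image, $u^*$ acts by a matrix $\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\in M_2(E)$, and $w_\ell^*$ acts by $\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$.

Theorem~\ref{theorem: reduction}, applied at level $N/\ell$, gives a model of $X$ over $\Z_\ell$. Both components of its special fiber have positive genus, so the model is stable and $u$ extends to it. After replacing $u$ by $uw_\ell$ if necessary, we may assume that $u$ preserves each component.

The relative $\Pic^0$ of this model is the identity component of the N\'eron model \cite[\S9.7]{BLR90}. So we may reduce homomorphisms modulo $\ell$ and then restrict line bundles to the two components. Let $u_1,u_2$ be the endomorphisms of $J'_{\F_\ell}$ induced by $u$ on the components. Let $V=F^*$, which is central in $\End(J'_{\F_\ell})$. Pullback by the degeneracy maps becomes the matrix $\left(\begin{smallmatrix}1&V\\V&1\end{smallmatrix}\right)$, familiar from Ribet's work \cite{Rib90}, and thus
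\[
\begin{pmatrix}u_1&0\\0&u_2\end{pmatrix}\begin{pmatrix}1&V\\V&1\end{pmatrix}
=\begin{pmatrix}1&V\\V&1\end{pmatrix}\begin{pmatrix}a&b\\c&d\end{pmatrix}.
\]
Eliminating $u_1$ and $u_2$ gives $b+Vd=V(a+Vc)$ and $c+Va=V(d+Vb)$. By \eqref{eq: ES}, we have $V^2=T_\ell V-\ell$, so these equations become
\begin{equation}\label{eq: entries}
b+\ell c=V(a-d+T_\ell c),\qquad c+\ell b=V(d-a+T_\ell b).
\end{equation}

We claim that $1$ and $V$ are linearly independent over $E$. Let $M_s(K_f)$ be a simple factor of $E$. The discriminant of $t^2-a_\ell(f)t+\ell$ is at most $0$ by the Weil bound, and it is non-zero by a theorem of Coleman--Edixhoven \cite[Theorem 2.1]{CE98}. So this polynomial defines a quadratic field extension $L$ of the real field $K_f$. The algebra generated by $M_s(K_f)$ and $V$ on the corresponding factor of $J'_{\F_\ell}$ is a non-zero quotient of the simple algebra $M_s(L)$, and hence equals it. This proves the claim.

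Both sides of each equation in \eqref{eq: entries} therefore vanish. From $b=-\ell c$ and $c=-\ell b$ we get $b=c=0$, and then $a=d$. So $u$ commutes with $w_\ell$.
\end{proof}

The stabilizer in $G$ of a point of $X(\C)$ is cyclic, since it acts faithfully on the tangent line. By Lemma~\ref{lemma: involutions}, \emph{each such stabilizer has order at most $2$}, and $G$ permutes the fixed points of each $w_m$.

\subsection{Proof of Part~(1) for even \texorpdfstring{$DN$}{DN}}

Let $K=\Q(\sqrt{-DN})$, let $H$ be its Hilbert class field, and put $A=\Gal(H/K)$. The maximal order of $K$ is $\Z[\sqrt{-DN}]$, and its discriminant $-4DN$ has exactly $r$ prime factors. By Gauss's genus theory, $|A[2]|=2^{r-1}$.

Let $\Sigma$ be the set of fixed points of $w_{DN}$. By Proposition~\ref{prop: CM}, we have $|\Sigma|=|A|$ and $K(P)=H$ for all $P\in\Sigma$. So $A$ acts simply transitively on $\Sigma$. The elements of $G$ are defined over $\Q$, so their action on $\Sigma$ commutes with that of $A$. A simply transitive abelian permutation group is its own centralizer, and hence $G$ acts on $\Sigma$ through a homomorphism $G\to A$. The image lies in $A[2]$ by Lemma~\ref{lemma: involutions}. The kernel fixes a point, so it has order at most $2$. Therefore $|G|\le2^r$. \qed

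\subsection{Proof of Part~(1) for odd \texorpdfstring{$DN$}{DN}}

If $g\ge7$, then Part~(2) with $p=2$ gives $G=W_0$. This already completes the proof of (A), because Riemann--Hurwitz gives $g\ge2^{r+1}+1\ge9$ for every pair in $\mathcal S$.

Suppose now that $2\le g\le6$. As $e_3,e_4\le2^r$, formula \eqref{eq: genus} gives $\phi(D)\psi(N)\le60+7\cdot2^r$. This excludes $r\ge4$, for which $\phi(D)\psi(N)\ge480\cdot12^{r-4}$. So either $r=2$ and $\phi(D)\le88$, or $r=3$ and $\phi(D)\psi(N)\le116$. Evaluating \eqref{eq: genus} leaves the $13$ pairs in Table~\ref{table: small}.

We count their points over $\F_4$ with Eichler's trace formula \cite[\S6.8]{Miy89}. For the operator $T_4=T_2^2-2$ on $H^0(X,\Omega^1)$, with $DN$ odd, it reads
\[ \tr T_4=7+\frac{\phi(D)\psi(N)}{12}-\frac34e_4-2e_{15}-\frac43e_3-e_7. \]
The last four terms come from the discriminants $t^2-16$ with $|t|=0,1,2,3$. Combining this with \eqref{eq: genus} and \eqref{eq: ES}, we obtain
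\begin{equation}\label{eq: F4}
\#X(\F_4)=5+4g-\tr(T_2^2)=g-1+e_3+\tfrac12e_4+e_7+2e_{15}.
\end{equation}

\begin{table}[ht]
\caption{The $13$ pairs $(D,N)$ with $DN$ odd and $2\le g\le6$.}\label{table: small}
\begin{tabular}{|c|c||c|c|c|c||c|}\hline
$(D,N)$ & $g$ & $e_3$ & $e_4$ & $e_7$ & $e_{15}$ & $\#X(\F_4)$\\ \hline\hline
$(35,1)$ & 3 & 0 & 0 & 2 & 2 & 8\\ \hline
$(39,1)$ & 3 & 0 & 0 & 4 & 2 & 10\\ \hline
$(51,1)$ & 3 & 2 & 0 & 4 & 0 & 8\\ \hline
$(55,1)$ & 3 & 4 & 0 & 0 & 2 & 10\\ \hline
$(57,1)$ & 3 & 0 & 4 & 4 & 0 & 8\\ \hline
$(69,1)$ & 3 & 2 & 4 & 0 & 0 & 6\\ \hline
$(65,1)$ & 5 & 0 & 0 & 4 & 2 & 12\\ \hline
$(77,1)$ & 5 & 0 & 4 & 0 & 4 & 14\\ \hline
$(85,1)$ & 5 & 4 & 0 & 4 & 0 & 12\\ \hline
$(87,1)$ & 5 & 2 & 0 & 0 & 2 & 10\\ \hline
$(93,1)$ & 5 & 0 & 4 & 4 & 0 & 10\\ \hline
$(15,7)$ & 5 & 4 & 0 & 4 & 0 & 12\\ \hline
$(21,5)$ & 5 & 0 & 8 & 0 & 2 & 12\\ \hline
\end{tabular}
\end{table}

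The table shows that $\#X(\F_4)<4(g-1)$, so that Proposition~\ref{prop: criterion} applies, in all but the first five rows. In those rows $N=1$, $g=3$ and $r=2$, and we must show that $|G|\le4$.

For $D=35,51,57$, take $m=35,51,19$, respectively, and let $K=\Q(\sqrt{-m})$. The class numbers are $2,2,1$, and $e_m=1,1,2$. By Proposition~\ref{prop: CM}, exactly two fixed points of $w_m$ have CM by the maximal order of $K$. These have degree $h(-m)$ over $K$. The other fixed points have degree $h(-4m)=3h(-m)$, since $m\equiv3\pmod8$. So $G$ preserves a set of two points, and $|G|\le4$.

For $D=39,55$, suppose that $|G|>4$. The group $G$ has exponent $2$ and acts faithfully on the three-dimensional $\Q$-vector space $H^0(X,\Omega^1)$. In a suitable basis, it is thus the group of all diagonal matrices with entries $\pm1$. By Theorem~\ref{theorem: Ribet}, the operator $T_2$ commutes with $G$, so it is diagonal in this basis. Its eigenvalues are then rational algebraic integers. But \eqref{eq: F4} gives $\tr(T_2^2)=17-10=7$, which is not a sum of three squares of integers. This contradiction completes the proof of Theorem~\ref{theorem: main}. \qed

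\end{document}
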